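\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A short proof that quenched and averaged rate functions differ]{A short proof that quenched and averaged large deviations differ for random walks in random environments in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I_q$ and $I_a$ be the quenched and averaged rate functions of a random walk in a uniformly elliptic i.i.d.\ environment. Yilmaz and Zeitouni proved that $I_a<I_q$ at points arbitrarily close to the typical velocity, for space-time walks in dimensions $1+1$ and $2+1$, and for a class of space-only walks in dimensions $2$ and $3$.

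We derive all four cases from one estimate, proved by a Peierls argument for a fixed local function of the environment. In the space-only case, analytic continuation replaces the small-disorder expansion, and the assumptions of small disorder and isotropy are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}

Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$. We call $h(x):=\langle x,e_d\rangle$ the \textit{height} of $x$, and say that $x$ is \textit{horizontal} if $h(x)=0$. The set $\mathcal{R}$ of steps will be one of
$$\{e_d\pm e_i:1\leq i<d\}\quad\mbox{(\textit{space-time} case)},\qquad\{\pm e_i:1\leq i\leq d\}\quad\mbox{(\textit{space-only} case)}.$$
In the first case the height plays the role of time, and $d=2,3$ are written as $1+1$ and $2+1$.

An \textit{environment} $\omega$ assigns a probability vector $\omega_x=(\pi(x,x+z))_{z\in\mathcal{R}}$ to each $x\in\Z^d$. Its shifts are $(T_y\omega)_x:=\omega_{x+y}$. Our standing assumption on its law $\PP$ is that
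\begin{equation}\label{standing}
\mbox{the $\omega_x$ are i.i.d., and $\pi(0,z)\geq\kappa$ a.s.\ for some $\kappa>0$ and all $z\in\mathcal{R}$.}
\end{equation}
The \textit{random walk in a random environment} (RWRE) is the Markov chain $(X_n)_{n\geq0}$ with transition probabilities $\pi$, started at the origin. Its law $P_o^\omega$ is called \textit{quenched}, and $P_o:=\int P_o^\omega\,\PP(d\omega)$ is called \textit{averaged}. We write $\EE$, $E_o^\omega$ and $E_o$ for the three expectations, and $v:=\sum_z\pi(0,z)z$ for the local drift.

\subsection{Bridges and regeneration times}

For a path $\gamma=(x_0,\ldots,x_k)$ with steps in $\mathcal{R}$, set
$$\ell(\gamma):=k,\qquad X(\gamma):=x_k-x_0,\qquad S(\gamma):=\{x_0,\ldots,x_{k-1}\},\qquad\pi(\gamma):=\prod_{i<k}\pi(x_i,x_{i+1}).$$
The path is a \textit{bridge} if $h(x_0)\leq h(x_i)<h(x_k)$ for all $i<k$. A bridge of positive length is \textit{irreducible} if it is not a concatenation of two shorter bridges. A concatenation of bridges is a bridge, and every bridge splits uniquely into irreducible ones, which we call its \textit{pieces}. Let $\Gamma$ be the set of irreducible bridges from the origin. In the space-time case every path is a bridge, and its pieces are its steps.

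A space-only walk is \textit{non-nestling} relative to $e_d$ if $\operatorname{ess\,inf}h(v)>0$. We use two standard facts about such walks \cite{SZ,Sz}: the event $\mathcal{D}:=\{h(X_n)\geq0\mbox{ for all }n\}$ has positive $P_o$-probability, and the \textit{regeneration time}
$$\tau:=\inf\{j\geq1:h(X_i)<h(X_j)\leq h(X_k)\mbox{ whenever }i<j<k\}$$
has a finite exponential moment. On $\mathcal{D}$, the path up to time $\tau$ belongs to $\Gamma$. It equals $\gamma\in\Gamma$ exactly when the walk follows $\gamma$ and then never goes below the final height of $\gamma$. By independence, this has probability $\EE[\pi(\gamma)]P_o(\mathcal{D})$. Hence
\begin{equation}\label{regen}
\sum_{\gamma\in\Gamma}\EE[\pi(\gamma)]=1\qquad\mbox{and}\qquad\sum_{\gamma\in\Gamma}\e^{c\ell(\gamma)}\EE[\pi(\gamma)]<\infty\quad\mbox{for some }c>0.
\end{equation}
We need \eqref{regen} only when $\pi(0,\pm e_d)$ are deterministic. It is then a statement about the ordinary biased random walk $h(X_n)$ on $\Z$.

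\subsection{Previous results}

The laws of $X_n/n$ under $P_o^\omega$ (for $\PP$-a.e.\ $\omega$) and under $P_o$ satisfy large deviation principles, with deterministic convex rate functions $I_q$ and $I_a$. See Varadhan \cite{Var} for the space-only case. In the space-time case, see \cite{RSY} for $I_q$, while $I_a$ is given by Cram\'er's theorem. Varadhan's lemma gives
\begin{align*}
\Lambda_q(\theta)&:=\lim_{n\to\infty}\frac1n\log E_o^\omega[\e^{\langle\theta,X_n\rangle}]=\max_\xi\{\langle\theta,\xi\rangle-I_q(\xi)\},\\
\Lambda_a(\theta)&:=\lim_{n\to\infty}\frac1n\log E_o[\e^{\langle\theta,X_n\rangle}]=\max_\xi\{\langle\theta,\xi\rangle-I_a(\xi)\},
\end{align*}
and Jensen's inequality gives $\Lambda_q\leq\Lambda_a$ and $I_a\leq I_q$. If $\Lambda_a$ is differentiable at $\theta$, the second maximum is attained only at $\nabla\Lambda_a(\theta)$. In that case,
\begin{equation}\label{duality}
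\Lambda_q(\theta)<\Lambda_a(\theta)\quad\Longleftrightarrow\quad I_a(\xi)<I_q(\xi)\ \mbox{ at }\ \xi=\nabla\Lambda_a(\theta).
\end{equation}
For the walks in our theorems, $\Lambda_a$ will be seen to be smooth near $0$. Thus $\xi_o:=\nabla\Lambda_a(0)$ is the only zero of $I_a$, and it is the velocity in the law of large numbers.

When $d\geq4$, Yilmaz showed that $I_q=I_a$ near $\xi_o$ for space-time walks \cite{Y09} and for non-nestling space-only walks \cite{Y11}. Bazaes, Mukherjee, Ram\'irez and Saglietti \cite{BMRS} obtained equality on larger sets at low disorder. Yilmaz and Zeitouni \cite{YZ} proved that equality near $\xi_o$ can fail when $d=2,3$. They adapted the work of Lacoin \cite{Lac} on directed polymers, which builds on a method for pinning models \cite{GLT}. Zygouras \cite{Zyg} treated the analogous question for walks in random potentials. Recently, Ram\'irez, Rolla, Sabot and Weng \cite{RRSW} proved strict inequality in a different region, a punctured neighborhood of the origin, for a large class of planar non-nestling walks.

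\subsection{Our results}

We give a new proof of the three main theorems of \cite{YZ}, in the following form. For space-time walks, put
$$\eta_\theta:=\sum_{z\in\mathcal{R}}\pi(0,z)\e^{\langle\theta,z\rangle}\qquad\mbox{and}\qquad\phi(\theta):=\EE[\eta_\theta],$$
so that $\Lambda_a=\log\phi$. We call a random variable \textit{nondegenerate} if it is not a.s.\ constant.

\begin{theorem}\label{thmST}
Consider a space-time walk satisfying \eqref{standing}, with $d=1+1$ or $2+1$. For every $\theta\in\R^d$, the inequality $I_a<I_q$ holds at $\nabla\log\phi(\theta)$ if and only if $\eta_\theta$ is nondegenerate. Moreover:
\begin{itemize}
\item[(a)] If $d=1+1$ and $\omega_0$ is nondegenerate, then $\xi_o$ is the only point where $I_q=I_a<\infty$.
\item[(b)] If $d=2+1$ and $\langle u,v\rangle$ is nondegenerate for every horizontal $u\neq0$, then $I_a<I_q$ on a punctured neighborhood of $\xi_o$ in the plane $\{h=1\}$.
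\end{itemize}
\end{theorem}

Parts (a) and (b) are Theorems 1.5 and 1.6 of \cite{YZ}. The nondegeneracy hypotheses are implicit there: they make the FKG and Schwarz inequalities strict in the proofs of Lemmas 2.4 and 2.6 of that paper. They cannot simply be omitted. For example, if $d=2+1$ and $\pi(0,e_3\pm e_2)=1/4$ a.s., then $\eta_{te_2}$ is constant for every $t$, and $I_q=I_a$ on a curve through $\xi_o$.

\begin{theorem}\label{thmSO}
Consider a space-only walk satisfying \eqref{standing}, with $d=2$ or $3$. Suppose that $\omega_0$ is nondegenerate, and that $\pi(0,\pm e_d)=p^\pm$ a.s.\ for some constants $p^+>p^-$. Then every neighborhood of $\xi_o$ contains a point where $I_a<I_q$.
\end{theorem}

Let $p^o:=1-p^+-p^-$. Theorem 1.8 of \cite{YZ} has the same conclusion and the same hypothesis on $\pi(0,\pm e_d)$. It also requires that $\PP$ be isotropic in the horizontal directions (symmetric, if $d=2$), and that $\epsilon/2<|\pi(0,e_1)-\frac{p^o}{2(d-1)}|<\epsilon$ a.s.\ for a small enough $\epsilon$. Isotropy gives $\EE[\pi(0,e_1)]=\frac{p^o}{2(d-1)}$, so such environments are nondegenerate and Theorem \ref{thmSO} covers them.

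The idea of the proof is as follows. Under the exponentially tilted averaged measure, the path leaves a trace in the environment. We find a local function of the environment which has very small variance, and whose sum over the lattice is increased by this trace by one unit per piece on average. A union bound shows that in a typical environment no connected union of diffusive boxes, of the size needed to cover the path, carries so large a sum. Hence the averaged expectation comes from atypical environments.

Several ingredients are borrowed. Diffusive boxes, and a quadratic function of the disorder in the marginal dimension, come from \cite{GLT,Lac}. The use of regeneration blocks and the correlation condition \eqref{corr} come from \cite{YZ}. Viewing the size-biased environment as one with a planted path, and bounding fractional moments by a test for that path, is standard for polymers \cite{Bir,JL,BCT}; in \cite{BCT} the test is read off from a chaos expansion. Berger and Peres \cite{BP} study the detection problem for its own sake. The union bound is the usual one for lattice animals \cite{CGGK}.

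The proof is shorter than that of \cite{YZ} for three reasons.
\begin{itemize}
\item[(i)] The range of our quadratic function is fixed \textit{before} the size of the boxes, whereas in \cite{Lac,YZ} the two grow together. The effect of the path is therefore a sum of finitely dependent variables, to which Cram\'er's theorem applies. No variance is computed under the tilted measure, and the partition function is not factorized over boxes.
\item[(ii)] The kernel of the quadratic function comes from $\ell^2$ duality and one divergent integral. No local limit theorem is needed, and the same argument serves both models in both dimensions.
\item[(iii)] The correlation condition is checked by analytic continuation to a limit in which only paths of two steps matter.
\end{itemize}

Section \ref{secFM} contains the main estimate. Theorems \ref{thmST} and \ref{thmSO} are deduced from it in Sections \ref{secST} and \ref{secSO}.

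\section{A fractional moment estimate for bridges}\label{secFM}

\subsection{The estimate}

In this section the walk may be of either type. Given $\theta\in\R^d$ and $\lambda\in\R$, define the \textit{weight} of a path by
$$w(\gamma)=w(\gamma,\omega):=\e^{\langle\theta,X(\gamma)\rangle-\lambda\ell(\gamma)}\pi(\gamma).$$
Among the bridges from the origin, let $B_n$ be the total weight of those of length $n$, and $W_N$ the total weight of those with $N$ pieces. We consider two conditions. The first is a normalization:
\begin{equation}\label{norm}
\sum_{\gamma\in\Gamma}\EE[w(\gamma)]=1\qquad\mbox{and}\qquad\sum_{\gamma\in\Gamma}\e^{c\ell(\gamma)}\EE[w(\gamma)]<\infty\quad\mbox{for some }c>0.
\end{equation}
The second is the \textit{correlation condition}: for some measurable $a$ with $|a|\leq1$ and $\EE[a(\omega_0)]=0$,
\begin{equation}\label{corr}
\mu:=\sum_{\gamma\in\Gamma}\EE\Big[w(\gamma)\sum_{x\in S(\gamma)}a(\omega_x)\Big]\neq0.
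\end{equation}

\begin{proposition}\label{main}
If $d\in\{2,3\}$ and \eqref{norm} and \eqref{corr} hold, then $\EE[B_n^{1/2}]$ decays exponentially in $n$.
\end{proposition}

The proof occupies the remainder of this section. In it, \textit{exponentially small} means at most $C\e^{-cN}$, where $C,c>0$ may depend on every parameter except $N$.

\subsection{Planting a path}

By \eqref{norm}, we can choose i.i.d.\ elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma$, each equal to $\gamma$ with probability $\EE[w(\gamma)]$. Let $\gamma^N$ be the concatenation of the first $N$. Given all the $\gamma_j$, sample $\omega$ from
$$\frac{w(\gamma^N,\omega)}{\EE[w(\gamma^N)]}\,\PP(d\omega).$$
This is a product measure, and its marginals agree with those of $\PP$ off $S(\gamma^N)$. Obtain $\omega'$ from $\omega$ by resampling the sites of $S(\gamma^N)$ independently from their original law. Write $Q$ and $E_Q$ for the joint law and expectation of all these variables, and set
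$$\ell_j:=\ell(\gamma_j),\qquad Y_j:=X(\gamma_1)+\cdots+X(\gamma_j),\qquad\zeta:=E_Q[Y_1].$$
Note that $h(\zeta)\geq1$.

The weight of the $j$th piece of $\gamma^N$ depends only on the environment in the $j$th \textit{slab} $\{x:h(Y_{j-1})\leq h(x)<h(Y_j)\}$. The slabs are disjoint, so $\EE[w(\gamma^N)]=\prod_{j\leq N}\EE[w(\gamma_j)]$. Therefore, for every set $\mathcal{E}$ of environments,
\begin{equation}\label{planted}
Q(\omega\in\mathcal{E})=\EE[W_N;\mathcal{E}]\qquad\mbox{and}\qquad Q(\omega'\in\mathcal{E})=\PP(\mathcal{E}).
\end{equation}
By the \textit{content} of the $j$th slab we mean $\gamma_j$ together with the restrictions of $\omega$ and $\omega'$ to that slab, translated by $-Y_{j-1}$. The contents of the first $N$ slabs are i.i.d., with a law that does not depend on $N$.

Also, $\EE[B_n]=Q(\ell_1+\cdots+\ell_j=n\mbox{ for some }j\geq0)$. So \eqref{norm} alone implies that
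\begin{equation}\label{renewal}
\EE[B_n]\leq1\qquad\mbox{and}\qquad\sum_n\EE[B_n]=\infty.
\end{equation}

\subsection{Detecting the path}

A \textit{kernel} is a function $V:\Z^d\to\R$ supported on a finite subset of $\{h>0\}$. Its \textit{range} is the least integer $r\geq1$ such that $|y|_\infty\leq r$ on the support. Given a kernel, define
$$U_x(\omega):=\sum_yV(y)a(\omega_{x+y})\qquad\mbox{and}\qquad g_x(\omega):=a(\omega_x)U_x(\omega).$$

\begin{lemma}\label{detect}
For every $\sigma>0$ there is a kernel with $\|V\|_2\leq\sigma$ such that
$$\Delta:=\sum_{x\in\Z^d}\big(g_x(\omega)-g_x(\omega')\big)>\frac{2N}3$$
outside an event of exponentially small $Q$-probability.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, let $f_\gamma(x):=\EE[w(\gamma)a(\omega_x)]/\EE[w(\gamma)]$. This function is bounded by $1$ and vanishes off $S(\gamma)$. Given the path, the mean of $a(\omega_x)$ is $\sum_{j\leq N}f_{\gamma_j}(x-Y_{j-1})$. Define the two-point function
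$$\chi(y):=\sum_{j\geq1}E_Q\Big[\sum_xf_{\gamma_1}(x)f_{\gamma_j}(x+y-Y_{j-1})\Big],\qquad h(y)>0.$$
We claim that $\chi$ is not square summable.

The term $j=1$ has $\ell^1$ norm at most $E_Q[\ell_1^2]$. By independence, the other terms add up to $H:=f^-*G*f^+$, where
$$f^-(x):=E_Q[f_{\gamma_1}(Y_1-x)],\qquad G(x):=\sum_{k\geq0}Q(Y_k=x),\qquad f^+(x):=E_Q[f_{\gamma_1}(x)].$$
Here $G\leq1$ because $h(Y_k)$ is strictly increasing, and $f^\pm$ are absolutely summable with sum $\mu$. The function $H$ vanishes on $\{h\leq0\}$, so we must show that $H\notin\ell^2(\Z^d)$. Let $q$ be the law of $Y_1$. Since $G-q*G=\delta_0$, we have $H-q*H=f^-*f^+$. If $H$ were in $\ell^2$, its Fourier transform would be square integrable and would satisfy
$$(1-\hat q(t))\hat H(t)=\hat f^-(t)\hat f^+(t)\quad\mbox{for a.e. }t.$$
The right side tends to $\mu^2\neq0$ as $t\to0$, while $|1-\hat q(t)|\leq|\langle t,\zeta\rangle|+C|t|^2$. Write $t=s\zeta+t'$ with $t'\perp\zeta$. For small $\delta$, we get $|\hat H(t)|\geq c|t'|^{-2}$ a.e.\ on the set $\{|s|\leq|t'|^2\leq\delta^2\}$. Integrating over $s$ first,
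$$\int|\hat H(t)|^2\,dt\geq c'\int_{|t'|\leq\delta}\frac{dt'}{|t'|^2}=\infty,$$
because $t'$ ranges over a space of dimension $d-1\leq2$. This proves the claim.

We can thus choose a finite set $F\subset\{h>0\}$ with $\sum_F\chi^2\geq\sigma^{-2}$. Let $V:=\chi/\sum_F\chi^2$ on $F$, and $V:=0$ elsewhere. Then $\|V\|_2\leq\sigma$ and $\sum_yV(y)\chi(y)=1$. Let $r$ be the range of $V$.

The summand of $\Delta$ at $x$ is bounded, and it vanishes unless $S(\gamma^N)$ meets $\{x\}\cup(x+F)$. For $1\leq j\leq N-r$, let $\Delta_j$ be the contribution to $\Delta$ of the sites $x$ in the $j$th slab. Each slab contains at least one level, so $\Delta_j$ is a fixed function of the contents of the slabs $j,\ldots,j+r$, and $|\Delta_j|\leq C(\ell_j+\cdots+\ell_{j+r})$. In particular it has an exponential moment. Given the path, distinct sites are independent and the $a(\omega'_x)$ are centered. Therefore
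$$E_Q[\Delta_j]=\sum_yV(y)\chi(y)=1.$$
Along each residue class of $j$ modulo $r+1$, the $\Delta_j$ are i.i.d. By Cram\'er's theorem, $\sum_j\Delta_j\leq5N/6$ has exponentially small probability. Finally, $|\Delta-\sum_j\Delta_j|$ is at most a constant times the total length of the first $r$ and last $r$ pieces of $\gamma^N$, so it exceeds $N/6$ with exponentially small probability.
\end{proof}

\subsection{Covering the path with cells}

For an integer $L\geq1$, consider the linear map
$$\Psi(x):=\frac1L\Big(x-\frac{h(x)}{h(\zeta)}\zeta\Big)+\frac{h(x)}{L^2}e_d.$$
The \textit{cell} with index $i\in\Z^d$ is $\{x\in\Z^d:\Psi(x)\in i+[0,1)^d\}$. It is a box of width $L$ and height $L^2$, slanted along $\zeta$, and it has $L^{d+1}\leq L^4$ sites. Two cells are \textit{adjacent} if their indices are at $\ell^\infty$ distance at most one. A \textit{$k$-animal} is the union of a connected family of at most $k$ cells, one of which contains the origin. By going around a spanning tree, any such family can be traced in $2k$ moves between adjacent cells. So there are at most $(3^d)^{2k}\leq\e^{7k}$ $k$-animals. Put
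$$m:=\lceil N/L^2\rceil.$$

\begin{lemma}\label{cover}
There is an integer $K$, depending only on the law of $\gamma_1$, with the following property. For every $r\geq1$ and all sufficiently large $L$, outside an event of exponentially small $Q$-probability, some $Km$-animal contains all the sites within $\ell^\infty$ distance $r$ of $\gamma^N$.
\end{lemma}

\begin{proof}
In this proof, constants $C$ depend only on the law of $\gamma_1$. The norm of $\Psi$ is at most $C/L$. So, for large $L$, sites within distance $r$ of each other lie in adjacent cells. The cells adjacent to those visited by $\gamma^N$ then form a connected family which covers the required sites. It remains to count them.

Group $\gamma_1,\ldots,\gamma_{mL^2}$ into $m$ consecutive blocks of $L^2$ pieces. For a block starting at $x_0$, let $R$ be the maximum of $|\Psi(x-x_0)|_\infty$ over its sites $x$, and let $\ell$ be its length. The block accounts for at most
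$$\nu:=\min\{(2R+4)^d,\ 3^d(\ell+1)\}$$
cells. These $m$ variables are i.i.d., and for each $L$ they have an exponential moment. Since $|\Psi(k\zeta)|\leq h(\zeta)$ for $k\leq L^2$, the first block satisfies
$$R\leq C+\frac CL\Big(\max_{k\leq L^2}|Y_k-k\zeta|+\max_{k\leq L^2}\ell_k\Big).$$
The first maximum has fourth moment at most $CL^4$ by Doob's inequality, and the second has fourth moment at most $L^2E_Q[\ell_1^4]$. Hence $E_Q[R^4]\leq C$, and $E_Q[\nu]\leq K-1$ for an integer $K$ which depends on neither $L$ nor $r$. By Cram\'er's theorem, the total count exceeds $Km$ with exponentially small probability.
\end{proof}

\subsection{A Peierls bound}

With $K$ as in Lemma \ref{cover}, define
$$D(A,\omega):=\sum_{x\in A}g_x(\omega),\qquad\mathcal{E}_N:=\{\omega:|D(A,\omega)|\leq N/3\mbox{ for every $Km$-animal }A\}.$$

\begin{lemma}\label{peierls}
There is a $\sigma>0$, depending only on $K$, such that $\PP(\mathcal{E}_N^c)$ is exponentially small whenever $\|V\|_2\leq\sigma$ and $L$ is sufficiently large (depending on $V$).
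\end{lemma}

\begin{proof}
We first show that there is a $t_0=t_0(V)>0$ such that
\begin{equation}\label{subgauss}
\EE[\e^{tD(A,\cdot)}]\leq\exp\{2t^2\|V\|_2^2|A|\}\qquad\mbox{for all finite $A\subset\Z^d$ and }|t|\leq t_0.
\end{equation}
Hoeffding's lemma gives $\EE[\e^{sa(\omega_0)}]\leq\e^{s^2/2}$, and $U_x$ depends only on sites strictly higher than $x$. Integrating out one level at a time, from the lowest up, we get $\EE[\exp\{2tD(A,\cdot)-2t^2\sum_{x\in A}U_x^2\}]\leq1$. Next, split $A$ into its $J:=(2r+1)^d$ residue classes modulo $2r+1$, where $r$ is the range of $V$. Within each class the $U_x$ are i.i.d. The Cauchy--Schwarz inequality, followed by H\"older's inequality over the classes, gives
$$\EE[\e^{tD(A,\cdot)}]^2\leq\EE\Big[\exp\Big\{2t^2\sum_{x\in A}U_x^2\Big\}\Big]\leq\EE\big[\e^{2Jt^2U_0^2}\big]^{|A|/J}.$$
The variable $U_0$ is bounded, $\EE[U_0^2]=\|V\|_2^2$, and $\e^s\leq1+2s$ on $[0,1]$. So the last expectation is at most $1+4Jt^2\|V\|_2^2$ for small $t$, and \eqref{subgauss} follows.

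Let $\beta:=3(7K+2)$, and define $\sigma$ by $2\beta^2\sigma^2K=1$. Take $L$ so large that $t:=\beta/L^2\leq t_0$. A $Km$-animal has at most $KmL^4$ sites, so the right side of \eqref{subgauss} is at most $\e^m$ for such a set. Moreover $tN/3\geq(7K+2)(m-1)$. Applying Markov's inequality with $\pm t$ and summing over the animals,
$$\PP(\mathcal{E}_N^c)\leq2\,\e^{7Km}\,\e^{m}\,\e^{-(7K+2)(m-1)}=2\,\e^{7K+2}\,\e^{-m}.\qedhere$$
\end{proof}

\subsection{Finishing the proof of Proposition \ref{main}}

Choose, in this order, $K$ from Lemma \ref{cover}, $\sigma$ from Lemma \ref{peierls}, and $V$ from Lemma \ref{detect}. Let $r$ be the range of $V$, and fix an $L$ that is large enough for Lemmas \ref{cover} and \ref{peierls}.

By the three lemmas and \eqref{planted}, the following hold outside an event of exponentially small $Q$-probability: $\Delta>2N/3$, some $Km$-animal $A$ contains the $r$-neighborhood of $\gamma^N$, and $\omega'\in\mathcal{E}_N$. When they hold,
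$$D(A,\omega)=D(A,\omega')+\Delta>N/3,$$
so $\omega\notin\mathcal{E}_N$. Thus $\EE[W_N;\mathcal{E}_N]=Q(\omega\in\mathcal{E}_N)$ is exponentially small. Since $\EE[W_N]=1$, the Cauchy--Schwarz inequality gives
$$\EE[W_N^{1/2}]\leq\EE[W_N;\mathcal{E}_N]^{1/2}+\PP(\mathcal{E}_N^c)^{1/2},$$
which is exponentially small as well.

To pass to $B_n$, let $N_0:=\lceil n/(2E_Q[\ell_1])\rceil$. The bridges of length $n$ with fewer than $N_0$ pieces have expected total weight at most $Q(\ell_1+\cdots+\ell_{N_0}\geq n)$. The square root is subadditive and concave, so
$$\EE[B_n^{1/2}]\leq Q(\ell_1+\cdots+\ell_{N_0}\geq n)^{1/2}+\sum_{N\geq N_0}\EE[W_N^{1/2}].$$
Both terms decay exponentially in $n$, the first by Cram\'er's theorem.\qed

\section{Strict inequality for space-time RWRE}\label{secST}

\begin{proof}[Proof of Theorem \ref{thmST}]
Take $\lambda=\log\phi(\theta)$. Since $\Gamma$ consists of single steps, \eqref{norm} holds, and $B_n=\phi(\theta)^{-n}E_o^\omega[\e^{\langle\theta,X_n\rangle}]$. If $\eta_\theta$ is constant, then $B_n=1$ and $\Lambda_q(\theta)=\Lambda_a(\theta)$. Otherwise, let $a(\omega_0):=c(\eta_\theta-\phi(\theta))$, with $c>0$ so small that $|a|\leq1$. Then
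$$\mu=c\Var(\eta_\theta)/\phi(\theta)>0.$$
By Proposition \ref{main}, Markov's inequality and the Borel--Cantelli lemma, $B_n$ decays exponentially a.s. That is, $\Lambda_q(\theta)<\Lambda_a(\theta)$. The first assertion now follows from \eqref{duality}.

(a) Both rate functions are infinite off the segment joining the two steps $e_2\pm e_1$. As $t$ ranges over $\R$, the point $\nabla\log\phi(te_1)$ covers the interior of this segment, and it equals $\xi_o$ at $t=0$. The variable $\eta_{te_1}=\e^{-t}+(\e^t-\e^{-t})\pi(0,e_2+e_1)$ is nondegenerate exactly when $t\neq0$. This settles the interior.

Let $z$ be an endpoint. Then $I_a(z)=-\log\EE[\pi(0,z)]$. A path with $|X_n/n-z|<\delta$ makes at most $\delta n$ steps other than $z$. There are at most $\e^{\varepsilon(\delta)n}$ such paths, where $\varepsilon(\delta)\to0$ as $\delta\to0$. Hence
$$\EE\big[P_o^\omega(|X_n/n-z|<\delta)^{1/2}\big]\leq\e^{\varepsilon(\delta)n}\,\EE[\pi(0,z)^{1/2}]^{(1-\delta)n}.$$
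Combine this with Markov's inequality and the quenched large deviation lower bound, and let $\delta\to0$. We get $I_q(z)\geq-2\log\EE[\pi(0,z)^{1/2}]$, which exceeds $I_a(z)$ because $\pi(0,z)$ is nondegenerate.

(b) For horizontal $\theta$ we have $\eta_\theta=1+\langle\theta,v\rangle+O(|\theta|^2)$, uniformly in $\omega$. By hypothesis $\Var\langle\theta,v\rangle\geq c|\theta|^2$, so $\eta_\theta$ is nondegenerate for small horizontal $\theta\neq0$. By ellipticity, the horizontal part of $X_1$ has a nonsingular covariance matrix under $P_o$. So $\nabla\log\phi$ maps a neighborhood of $0$ in $\{h=0\}$ diffeomorphically onto a neighborhood of $\xi_o$ in $\{h=1\}$.
\end{proof}

\section{Strict inequality for space-only RWRE}\label{secSO}

Throughout this section, the hypotheses of Theorem \ref{thmSO} are in force.

\subsection{Reducing to bridges}

The first assertion of the next lemma is known \cite{PZ,Y10}, but it comes out of the same argument as the second. We cut paths at extreme heights, in the manner of Hammersley and Welsh \cite{HW}.

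\begin{lemma}\label{reduce}
There is a $\delta>0$ such that, if $|\theta|+|\lambda|<\delta$ and \eqref{norm} holds, then $\Lambda_a(\theta)=\lambda$. If \eqref{corr} holds too, then $\Lambda_q(\theta)<\lambda$.
\end{lemma}

\begin{proof}
Let $Z_n:=\e^{-\lambda n}E_o^\omega[\e^{\langle\theta,X_n\rangle}]$, the total weight of all paths of length $n$ from the origin. Cut such a path at the first time its height is minimal. Cut the remaining part at the first time its height is maximal. Of the three resulting parts, the middle one is a bridge (possibly of length zero), and each of the other two ends no higher than it starts.

In every environment, Chernoff's bound gives $P_o^\omega(h(X_j)\leq0)\leq\rho^j$, where $\rho:=p^o+2\sqrt{p^+p^-}<1$. Choose $\delta>0$ with $\bar\rho:=\e^\delta\rho<1$. The paths of length $j$ from a given site which end no higher than they start then have total weight at most $\bar\rho^{\,j}$. Summing over the lengths of the three parts and the starting point of the bridge,
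$$B_n\leq Z_n\leq(n+1)\sum_{k=0}^n\bar\rho^{\,n-k}\sum_{|x|\leq n}B_k(T_x\omega).$$
By \eqref{renewal}, the sequence $\EE[Z_n]$ grows at most polynomially and is not summable. Hence $\Lambda_a(\theta)=\lambda$. If \eqref{corr} holds, take square roots term by term and apply Proposition \ref{main}. This shows that $\EE[Z_n^{1/2}]$ decays exponentially, so $\Lambda_q(\theta)<\lambda$.
\end{proof}

\subsection{The correlation condition}

Tilting in the direction $e_d$ turns the walk into another one of the same kind, with a stronger upward drift. In the limit of infinite tilt the correlation condition is easy to check, and analyticity carries it back to small $\theta$.

\begin{lemma}\label{continuation}
There are pairs $(\theta,\lambda)$ arbitrarily close to $(0,0)$ which satisfy both \eqref{norm} and \eqref{corr}.
\end{lemma}

\begin{proof}
Choose a horizontal step $z_0$ such that $\pi(0,z_0)$ is nondegenerate, and put $a(\omega_0):=\pi(0,z_0)-\EE[\pi(0,z_0)]$. Change variables by
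$$\theta=u+\log(b/s)\,e_d,\qquad\lambda=-\log s,$$
where $u$ is horizontal. Writing $h(\gamma):=h(X(\gamma))$, the weight of $\gamma\in\Gamma$ becomes
$$w(\gamma)=\e^{\langle u,X(\gamma)\rangle}\,b^{h(\gamma)}\,s^{\ell(\gamma)-h(\gamma)}\,\pi(\gamma),$$
which is an entire function of $(u,b,s)$. Let $\Phi(u,b,s)$ be the first series in \eqref{norm}, and let $M(u,b,s)$ be the series in \eqref{corr}.

For $s\in[0,1]$, the equation $p^+b^2-(1-p^os)b+p^-s^2=0$ has two distinct real roots, because $1-p^os\geq p^++p^->2\sqrt{p^+p^-}$. Let $b_0(s)>0$ be the larger one. Then $b_0(0)=1/p^+$ and $b_0(1)=1$. We claim that $\Phi$ and $M$ are analytic near each point of the curve $\{(0,b_0(s),s):0\leq s\leq1\}$, and that $\Phi=1$ on it.

Suppose first that $s>0$. At $(0,b_0(s),s)$, the weight of a path is its probability in the environment where the upward, downward and horizontal steps from $x$ have probabilities
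$$p^+b_0(s),\qquad p^-s^2/b_0(s)\qquad\mbox{and}\qquad s\,\pi(x,x+z).$$
These add up to one by the choice of $b_0$. The first exceeds the second, since $b_0(s)^2$ exceeds the product $p^-s^2/p^+$ of the two roots. So \eqref{regen} applies to this environment. It gives $\Phi=1$, and the exponential moment makes both series converge uniformly in a complex neighborhood of the point.

Now consider $s=0$. A bridge $\gamma\in\Gamma$ steps down from each of the levels $1,\ldots,h(\gamma)-1$, since otherwise it could be cut at its first visit to that level. So the exponent $k:=\ell(\gamma)-h(\gamma)$ of $s$ is at least $2(h(\gamma)-1)$, and $\ell(\gamma)\leq1+2k$. For bounded complex $(u,b)$, the terms with a given $k$ therefore contribute at most $C^{k+1}|s|^k$ to either series. This gives uniform convergence for small $|s|$. The only bridge with $k=0$ is the upward step, and those with $k=1$ consist of a horizontal step followed by an upward step. Since $a$ is centered, we find that
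\begin{equation}\label{twosteps}
\Phi(u,b,0)=p^+b,\qquad M(u,b,s)=p^+bs\sum_{z\in\mathcal{R}:\,h(z)=0}\e^{\langle u,z\rangle}\,\EE[\pi(0,z)a(\omega_0)]+O(s^2).
\end{equation}
In particular, the claim holds.

Along the curve, $\partial_b\Phi\geq p^+>0$. By the implicit function theorem and the compactness of the curve, $b_0$ extends to a real analytic solution $b(u,s)$ of $\Phi=1$ on a set $\mathcal{U}:=\{|u|<\varepsilon,\ -\varepsilon<s<1+\varepsilon\}$. The function $\mu(u,s):=M(u,b(u,s),s)$ is real analytic on $\mathcal{U}$, and \eqref{twosteps} gives
$$\partial_s\mu(u,0)=\sum_{z\in\mathcal{R}:\,h(z)=0}\e^{\langle u,z\rangle}\,\EE[\pi(0,z)a(\omega_0)].$$
The exponentials are linearly independent, and the coefficient of $\e^{\langle u,z_0\rangle}$ is $\Var\pi(0,z_0)>0$. So $\mu$ is not identically zero. As $\mathcal{U}$ is connected, $\mu$ does not vanish identically on any neighborhood of $(u,s)=(0,1)$. Near that point $(\theta,\lambda)$ is close to $(0,0)$, so the exponential moment in \eqref{norm} follows from \eqref{regen}.
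\end{proof}

\subsection{Proof of Theorem \ref{thmSO}}

By \eqref{regen}, $\sum_{\gamma\in\Gamma}\EE[w(\gamma)]$ is analytic in $(\theta,\lambda)$ near $(0,0)$, where it equals one and has a negative $\lambda$-derivative. The implicit function theorem gives an analytic function $\lambda(\theta)$, with $\lambda(0)=0$, for which \eqref{norm} holds. By Lemma \ref{reduce}, $\Lambda_a(\theta)=\lambda(\theta)$ near $0$, so $\Lambda_a$ is smooth there.

Lemmas \ref{reduce} and \ref{continuation} provide a sequence $\theta_k\to0$ with $\Lambda_q(\theta_k)<\Lambda_a(\theta_k)$. By \eqref{duality}, $I_a<I_q$ at the points $\nabla\Lambda_a(\theta_k)$, and these converge to $\xi_o$.\qed

\section{Open problems}

\begin{enumerate}
\item It is asked in \cite{YZ} whether the conclusion of Theorem \ref{thmSO} holds for general space-only walks in dimensions $2$ and $3$. Lemma \ref{reduce} extends to every walk that is non-nestling relative to $e_d$, with Azuma's inequality in place of Chernoff's bound. For such walks only Lemma \ref{continuation} is missing. Does it hold when $\pi(0,\pm e_d)$ are random?
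\item In the setting of Theorem \ref{thmSO}, our proof gives $\Lambda_q(\theta)<\Lambda_a(\theta)$ for all small $\theta$ outside the zero set of a nonzero analytic function. Equality holds when $\theta$ is a multiple of $e_d$. Is there an explicit description of the set of equality near $0$, like the one in Theorem \ref{thmST}?
\end{enumerate}

\end{document}
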